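# Homogenization of kinetic mean-field particles, uniformly in N and across phase transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ weakly interacting kinetic Langevin particles with smooth periodic potentials, rescaled diffusively on a time scale $T$. Earlier work treats the two iterated limits, assuming either a unique free-energy minimizer or exponential relaxation. We prove an invariance principle as $N,T\to\infty$ in any manner, at every temperature and with no assumption on the free-energy landscape. The limit is a Brownian motion whose diffusivity is that of the phase currently occupied. We find the sharp exponential time scale on which a metastable diffusivity is lost. We also remove the earlier hypotheses from both iterated limits and obtain $O(1/N)$ bounds for the effective diffusion matrix.

## 1. Introduction

### 1.1 Setting

Let $V,W\in C^\infty(\mathbb T^d)$ with $W$ even, let $\gamma>0$, and put $\sigma=\sqrt{2\gamma}$ and $U_m=V+W*m$. The particles $Z^i=(q^i,p^i)\in\mathbb T^d\times\mathbb R^d$ solve

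$$dq^i=p^i\,dt,\qquad dp^i=-\nabla U_{m^N_t}(q^i)\,dt-\gamma p^i\,dt+\sigma\,dB^i,\qquad m_t^N=\frac1N\sum_j\delta_{q^j_t}.\tag{1}$$

A general inverse temperature $\beta$ reduces to this case by the substitution $(p,t,V,W,\gamma)\mapsto(\sqrt\beta p,\,t/\sqrt\beta,\,\beta V,\,\beta W,\,\sqrt\beta\gamma)$. The mean-field limit is

$$dq=p\,dt,\qquad dp=-\nabla U_{m_t}(q)\,dt-\gamma p\,dt+\sigma\,dB,\tag{2}$$

where $m_t$ is the position marginal of $\mu_t=\mathrm{Law}(q_t,p_t)$.

Let $\mathcal P$ be the compact space of probability measures on $\mathbb T^d$. We metrize it by the $H^{-2d}$ norm $\|m\|^2=\sum_k(1+|k|)^{-4d}|\hat m(k)|^2$. Define

$$\mathcal W(m)=\tfrac12\int W*m\,dm,\qquad \mathcal E(m)=\int V\,dm+\mathcal W(m),\qquad \mathcal F(m)=\int m\log m+\mathcal E(m).$$

Let $\lambda=dq\otimes\mathcal N(0,I)$, and let $\pi_U$ be the probability measure proportional to $e^{-U}\lambda$. Write $\pi_m=\pi_{U_m}$, and let $\Gamma m$ be its position marginal. The stationary states of (2) correspond to the compact set $\mathcal S=\{m:\Gamma m=m\}$. It contains all local minimizers of $\mathcal F$, and in particular the nonempty set $\mathcal M$ of global minimizers.

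For a frozen potential $U$, let $L_U=p\cdot\nabla_q-\nabla U\cdot\nabla_p+\gamma(\Delta_p-p\cdot\nabla_p)$. The corrector and the diffusivity are defined by

$$-L_U\phi_U=p,\qquad g_U=\gamma\,\nabla_p\phi_U(\nabla_p\phi_U)^\top,\qquad D_U=\pi_U(g_U),\qquad D(m)=D_{U_m}.\tag{3}$$

A Brownian motion with diffusivity $D$ has covariance $2Dt$.

For fixed $N$, the diffusive limit of (1) is a Brownian motion in $\mathbb R^{dN}$. Its diffusivity $D^N$ satisfies
$$\xi^\top D^N\xi=\lim_{t\to\infty}\frac1{2t}\,\mathbb E_{\rm eq}\Big(\int_0^t\xi\cdot p\,ds\Big)^2,$$
where $\mathbb E_{\rm eq}$ refers to Gibbs equilibrium. We denote its $d\times d$ blocks by $D^N_{ij}$.

### 1.2 Best previous results

Delgadino, Gvalani and Pavliotis [DGP] studied the two iterated limits for overdamped particles. For (1), Gastaldello, Pavliotis, Stoltz and Vaes [GPSV] proved the following.

* If $\mathcal M=\{m_{\min}\}$, then $D^N_{11}\to D(m_{\min})$, with no rate. The entries of $D_{12}^N$ are at most $2/(\gamma\sqrt{N-1})$ in absolute value.
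* If $\mu_0$ has all moments and $\mu_t\to\pi_{m_\infty}$ exponentially fast, then (2) satisfies an invariance principle with diffusivity $D(m_\infty)$.

They exhibit different values of the two limits numerically, at an unstable stationary state. Neither paper treats simultaneous limits. Those are known when particles interact through the slow variable [BS], whereas in (1) they interact through the fast one.

Two further lines of work concern the dynamics on the torus, without diffusive rescaling.

* Choi, Jeong and Seo [CJS] prove convergence to a single stationary state for the overdamped equation with analytic potentials. Kinetic convergence results under additional hypotheses are in [DT, MR].
* Banerjee [Ba] obtains sharp exponential metastability thresholds for overdamped particles on the circle, with $V=0$ and finitely many critical orbits. See also [Mo, CC] for exponentially long confinement.

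### 1.3 New results

Fix $K_0<\infty$. An initial law for (1) is *admissible* if it is exchangeable and $\mathbb E|p^1_0|^2\le K_0$. No chaoticity or entropy bound is required. For $T\ge1$ and $0\le t\le1$, set

$$X^i_t=T^{-1/2}\int_0^{tT}p^i_s\,ds,\qquad A_t=\int_0^tD(m^N_{sT})\,ds.$$

Given the path $A$, let $\mathsf W[A]$ be the law of the centred Gaussian process with independent increments and covariance $2A_t$.

**Theorem 1 (all joint limits).** *Let $n=\min(N,T)$. The following hold for all admissible initial laws, with $C=C(V,W,\gamma,d,K_0)$.*

*(a) There are pairwise orthogonal continuous martingales $M^1,\dots,M^N$ with*
$$\mathbb E\sup_{t\le1}|X^i_t-M^i_t|\le Cn^{-1/18},\qquad \mathbb E\sup_{t\le 1}|\langle M^i\rangle_t-2A_t|\le Cn^{-1/6}.$$

*(b) $\mathbb E\int_0^1\|m^N_{tT}-\Gamma m^N_{tT}\|\,dt\le Cn^{-1/3}$.*

*(c) As $n\to\infty$, the Prokhorov distance between $\frac1N\sum_i\delta_{X^i}$ and $\mathsf W[A]$, as laws on $C([0,1];\mathbb R^d)$, tends to zero in probability.*

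**Theorem 2 ($N\to\infty$ first).** *For every $\mu_0$ with finite second moment, there are $m_\infty\in\mathcal S$ and $C,\alpha>0$ such that $\mathrm{Ent}(\mu_t|\pi_{m_\infty})\le Ct^{-\alpha}$ for $t\ge1$. Moreover, $T^{-1/2}\int_0^{tT}p_s\,ds$ converges in law to a Brownian motion with diffusivity $D(m_\infty)$.*

**Theorem 3 ($T\to\infty$ first).** *In operator norm,*
$$|D^N_{11}-\mathbb E_{\rm eq}D(m^N)|\le\frac CN,\qquad |D^N_{12}|\le\frac1{\gamma N}.$$
*All limit points of $D_{11}^N$ lie in the convex hull of $D(\mathcal M)$. If $\mathcal M=\{m_{\min}\}$ and $\mathrm{id}-d\Gamma(m_{\min})$ is invertible on $H^{-2d}$, then $|D^N_{11}-D(m_{\min})|\le C/N$.*

The order $1/N$ for $D^N_{12}$ is optimal (Section 9).

To identify the phases seen in Theorem 1, define the *depth* of $m\in\mathcal S$ by
$$\Delta(m)=\inf_\nu\ \sup_{0\le s\le1}\mathcal F(\nu_s)-\mathcal F(m).$$
The infimum runs over continuous paths in $\mathcal P$ with $\nu_0=m$ and $\mathcal F(\nu_1)<\mathcal F(m)$, so $\Delta=\infty$ on $\mathcal M$. On a segment $[m,m']$, convexity of the entropy gives
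$$\mathcal F\le\max(\mathcal F(m),\mathcal F(m'))+C\|m-m'\|^2.\tag{4}$$
Hence states of positive depth are local minimizers.

**Theorem 4 (time scales).** *Let $T=T_N\to\infty$, and let $\Theta$ be a limit point of $\Theta_N=\int_0^1\mathrm{Law}(m^N_{tT_N})\,dt$.*

*(a) For admissible initial laws, every $m\in\operatorname{supp}\Theta$ lies in $\mathcal S$ and satisfies $\Delta(m)\ge\liminf N^{-1}\log T_N$.*

*(b) Suppose the particles start i.i.d. with law $\mu_0$, and let $m_\infty$ be as in Theorem 2. Then $\mathcal F\le\mathcal F(m_\infty)$ on $\operatorname{supp}\Theta$. If $\limsup N^{-1}\log T_N<\Delta(m_\infty)$, then $\mathcal F=\mathcal F(m_\infty)$ and $\Delta=\Delta(m_\infty)$ on $\operatorname{supp}\Theta$.*

For any matrix $D_0$ we have $\mathbb E\sup_t|A_t-tD_0|\le\int|D-D_0|\,d\Theta_N$. Theorems 1 and 4 and exchangeability therefore give the following.

**Corollary 5.** *Let $T_N\to\infty$. In each case below, any fixed number of the $X^i$ converge to independent Brownian motions with diffusivity $D_0$.*

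1. *$D=D_0$ on $\mathcal S$. The admissible initial laws and $T_N$ are arbitrary.*
2. *$D=D_0$ on $\mathcal M$, and the start is i.i.d. with $m_\infty\in\mathcal M$. Again $T_N$ is arbitrary.*
3. *$D=D_0$ at all local minimizers, and $\liminf N^{-1}\log T_N>0$. The admissible initial laws are arbitrary.*
4. *Exactly two stationary states have positive depth, with $\mathcal F(m_*)>\mathcal F(m_{\min})$, and the start is i.i.d. with $m_\infty=m_*$. Here*
$$D_0=\begin{cases}D(m_*)&\text{if }\limsup N^{-1}\log T_N<\Delta(m_*),\\ D(m_{\min})&\text{if }\liminf N^{-1}\log T_N>\Delta(m_*).\end{cases}$$

By the classification of stationary states in [GPSV], case 3 covers the $O(2)$ model in a magnetic field at every temperature. Section 9 proves non-commutation of the two limits at a *stable* state, for every friction.

The exponents in Theorem 1 are not optimized, and neither is the smoothness required of $V,W$. We do not identify the law of $A$ at a threshold, or the relative weights of minimizers with different diffusivities. Theorem 4 concerns time averages, while [Ba] also gives fixed-time estimates in its setting.

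**Method.** We use a corrector that follows the empirical measure. Its remainder has size about $N^{-1/2}$, so a direct bound fails once $T\gtrsim N$, and the usual entropy inequality gives only $O(1)$ after rescaling. We instead bound the remainder along each trajectory by the change in a pathwise free energy. That quantity is usually close to one of finitely many critical values, so it changes appreciably on only boundedly many time blocks, on average.

### 1.4 Elementary facts

For $\mu$ with position marginal $m$, put $\mathcal F(\mu)=\mathrm{Ent}(\mu|\lambda)+\mathcal E(m)\ge\mathcal F(m)$. Define the unnormalized Gibbs measure $\mathsf G$ and a function $J$ by
$$\mathsf G=e^{-N\mathcal E(m^N)}\lambda^{\otimes N},\qquad J(m)=-\log\int e^{-U_m}dq-\mathcal W(m).$$
Expanding the quadratic form $\mathcal W$ gives, for every $m'\in\mathcal P$,
$$\mathcal F(\mu)=\mathrm{Ent}(\mu|\pi_{m'})+J(m')+\mathcal W(m-m'),\tag{5}$$
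$$\frac1N\log\frac{d\pi_{m'}^{\otimes N}}{d\mathsf G}=J(m')+\mathcal W(m^N-m').\tag{6}$$
In particular $J=\mathcal F$ on $\mathcal S$.

We have $\|W*m\|_{C^2}\le C\|m\|$ and $|\mathcal W(m)|\le C\|m\|^2$. The maps $\Gamma$ and $J$ are Lipschitz on $\mathcal P$, and $q\mapsto\delta_q$ is $C^1$ into $H^{-2d}$.

Write $\langle p\rangle=(1+|p|^2)^{1/2}$. Each momentum differs from an Ornstein–Uhlenbeck process by a bounded amount, so
$$\sup_t\mathbb E\langle p_t\rangle^2\le C,\qquad \mathbb E\sup_{s\le t\le s+\ell}\langle p_t\rangle\le C\ell^{1/4}\quad(\ell\ge1).\tag{7}$$

We also use finite-time propagation of chaos [Sz]. For an i.i.d. start and bounded $t$, $\mathrm{Law}(Z^1_t)\to\mu_t$ and $\mathbb E\|m^N_t-m_t\|^2\le C/N$.

## 2. Frozen dynamics and a moving corrector

In this section potentials are smooth and range over a bounded subset of $C^2$. Constants are uniform on that subset. Write $P_t=e^{tL_U}$, $\pi=\pi_U$ and $|g|_w=\sup|g|/w$. The coupling and hypercontractivity arguments follow [GW, Wa].

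**Lemma 6.** *(a) Let $w=\langle p\rangle^\alpha$ with $\alpha>0$, and let $g$ be smooth with $|g|_w<\infty$. The equation $-L_U\psi=g-\pi(g)$ has a unique smooth, polynomially bounded solution $\psi=R_Ug$ vanishing at the origin, and $|\psi|_w+|\nabla_p\psi|_w\le C|g|_w$.*

*(b) There is $\tau>0$ such that, for all $k$ and with respect to $\pi^{\otimes k}$,*
$$\|P_\tau^{\otimes k}\|_{L^2\to L^4}\le1,\qquad\|P_\tau^{\otimes k}-\pi^{\otimes k}\|_{L^2\to L^2}\le\tfrac12.$$

*(c) If $k$ particles move in the potential $U$ with an additional bounded adapted force $b\in\mathbb R^{dk}$, their joint law $\rho_t$ satisfies*
$$\mathrm{Ent}(\rho_\tau|\pi^{\otimes k})\le\tfrac12\mathrm{Ent}(\rho_0|\pi^{\otimes k})+\sigma^{-2}\,\mathbb E\int_0^\tau|b|^2dt.$$

*Proof. A coupling.* Let $Z=(q,p)$ be the frozen process started at $z$. Let $\xi:[0,t]\to\mathbb R^d$ be $C^1$ and piecewise $C^2$, with $\xi(t)\in\mathbb Z^d$ and $\xi'(t)=0$. The process $(q+\xi,p+\xi')$ starts at $\tilde z=z+(\xi(0),\xi'(0))$ and ends at $Z_t$. It solves the frozen equation with the additional force
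$$b=\xi''+\gamma\xi'+\nabla U(q+\xi)-\nabla U(q).$$
If $\int_0^t|b|^2\le\sigma^2\Lambda$, Girsanov's theorem and Cauchy–Schwarz give
$$|P_tg(\tilde z)|^2\le e^\Lambda P_tg^2(z),\qquad|P_tg(\tilde z)-P_tg(z)|^2\le(e^\Lambda-1)P_tg^2(z).\tag{8}$$
We use two choices of $\xi$.

* For $t\ge1$ and arbitrary $z=(q,p)$, $\tilde z=(\tilde q,\tilde p)$, take $\xi'(s)=e^{-\gamma s}(\tilde p-p)$ up to time $t-1$. Then use a cubic ending at rest at a nearest lattice point. This gives $\Lambda=C(t+e^{-2\gamma t}|\tilde p-p|^2)$.
* For $t\le1$ and $\tilde z=z+(0,y)$, take $\xi(s)=ys(1-s/t)^2$. This gives $\Lambda=C|y|^2/t$.

*Ergodicity.* For $w=\langle p\rangle^\alpha$ or $w=e^{|p|^2/10}$, direct computation gives $L_Uw\le-cw+C$. By (8) for indicator functions, the measures $P_1(z,\cdot)$ have pairwise overlaps bounded below on each sublevel set of $w$. These are the two hypotheses of Harris' theorem [HM], which yields
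$$|P_tg-\pi(g)|_w\le Ce^{-ct}|g|_w.\tag{9}$$

(a) By the second choice in (8), for $t\le1$ the local Lipschitz constant of $P_tg$ in $p$ is at most $Ct^{-1/2}|g|_w\,w$. For $t\ge1$ it is at most $Ce^{-ct}|g|_w\,w$, by (9) and the semigroup property. Thus $\int_0^\infty(P_tg-\pi(g))\,dt$ solves the equation and has the stated bounds. It is smooth by Hörmander's theorem, and we subtract its value at the origin.

Conversely, if $\psi$ and $f=-L_U\psi$ are smooth and polynomially bounded, then $\psi-P_t\psi=\int_0^tP_sf\,ds$. By (9), $\pi(f)=0$ and $\psi$ is determined up to a constant.

(b) Use the first choice in (8) with a large fixed time $t_1$, and integrate $z$ against $\pi$ over $\{|p|\le1\}$. This gives $|P_{t_1}g|_w\le C\|g\|_2$ for $w=e^{|p|^2/10}\in L^4(\pi)$. By (9), $\|P_\tau-\pi\|_{L^2\to L^4}\le\frac12$ for large $\tau$.

Write $g=a+g_0$ with $\pi(g_0)=0$, and put $x=\|P_\tau g_0\|_4\le\frac12\|g_0\|_2$. Then
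$$\|P_\tau g\|_4^4\le a^4+6a^2x^2+4|a|x^3+x^4\le(a^2+4x^2)^2\le\|g\|_2^4.$$
The first bound in (b) tensorizes by Minkowski's inequality, and the second by orthogonal decomposition.

(c) Let $g$ be bounded. Girsanov's theorem and the entropy inequality, applied conditionally on $Z_0$, give
$$\mathbb Eg(Z_\tau)\le\sigma^{-2}\mathbb E\int_0^\tau|b|^2+\tfrac12\,\mathbb E\log\big(P_\tau^{\otimes k}e^{g/2}\big)^4(Z_0).$$
By the entropy inequality and (b), the last term is at most $\frac12\mathrm{Ent}(\rho_0|\pi^{\otimes k})+\log\pi^{\otimes k}(e^g)$. Now optimize over $g$. ∎

We normalize $\phi_U=R_Up=\gamma^{-1}(p-R_U\nabla U)$. Lemma 6(a) gives $|\phi_U|+|\nabla_p\phi_U|^2\le C\langle p\rangle$. Uniqueness gives
$$\phi_{U+u}-\phi_U=-R_U(\nabla u\cdot\nabla_p\phi_{U+u}).$$
Put $\phi'_U[u]=-R_U(\nabla u\cdot\nabla_p\phi_U)$, and let $|\psi|_*=|\psi|_w+|\nabla_p\psi|_w$ with $w=\langle p\rangle^{1/2}$. Then
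$$|\phi_{U+u}-\phi_U|_*+|\phi'_U[u]|_*\le C\|u\|_{C^1},\qquad|\phi_{U+u}-\phi_U-\phi'_U[u]|_*\le C\|u\|_{C^1}^2.\tag{10}$$
Thus $\phi'_U[u](z)$ is jointly continuous, being a locally uniform limit of difference quotients. Also $|g_{U+u}-g_U|\le C\|u\|_{C^1}\langle p\rangle$. The matrix $D_U$ is Lipschitz in $U\in C^1$ and has a first-order expansion with quadratic remainder.

**Lemma 7.** *Let a particle $Z=(q,p)$ with $\mathbb E|p_0|^2\le K_0$ move in an adapted potential $U_t$. Assume that $t\mapsto U_t\in C^1(\mathbb T^d)$ is continuously differentiable and that each $\dot U_t$ is smooth. Then*
$$\int_0^tp_s\,ds=\phi_{U_0}(Z_0)-\phi_{U_t}(Z_t)+\sigma\int_0^t\nabla_p\phi_{U_s}(Z_s)\,dB_s+\int_0^t\phi'_{U_s}[\dot U_s](Z_s)\,ds.\tag{11}$$
*If $U$ is a potential known at time $s$ and $\ell\ge1$, then*
$$\mathbb E\sup_{s\le t\le s+\ell}\Big|\int_s^t\big(g_{U_r}(Z_r)-D_{U_r}\big)dr\Big|\le C\sqrt\ell+C\int_s^{s+\ell}\big(\mathbb E\|U_r-U\|_{C^1}^2\big)^{1/2}dr.\tag{12}$$

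*Proof.* On each interval $[t_k,t_{k+1}]$ of a partition, apply Itô's formula to $\phi_{U_{t_k}}(Z)$. Then add
$$(\phi_{U_{t_{k+1}}}-\phi_{U_{t_k}})(Z_{t_{k+1}})=\int_{t_k}^{t_{k+1}}\phi'_{U_s}[\dot U_s](Z_{t_{k+1}})\,ds.$$
Sum over $k$ and let the mesh tend to zero. By (10) and dominated convergence we obtain (11).

For (12), replacing $U_r$ by $U$ in the integrand costs at most $C\|U_r-U\|_{C^1}\langle p_r\rangle$. Now apply Itô's formula to $\psi=R_Ug_U$, which satisfies $|\psi|+|\nabla_p\psi|\le C\langle p\rangle$. The boundary and martingale terms contribute $C\sqrt\ell$, by (7) and Doob's inequality. The remaining drift is $\nabla(U-U_r)\cdot\nabla_p\psi$, and Cauchy–Schwarz concludes. ∎

Since $\nabla W(0)=0$, particle $i$ of (1) moves in the potential $U^i=V+\frac1N\sum_{j\ne i}W(\cdot-q^j)$. For this particle, each component of the last term in (11) has the form
$$Y_t=\int_0^t\frac1N\sum_{j\ne i}a_j\cdot p^j\,ds,\qquad|a_j|^2\le C\langle p^i\rangle.\tag{13}$$
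Here $a_j$ is a continuous function of the positions and of $p^i$ only.

## 3. Finitely many critical values

The next lemma uses the Łojasiewicz–Simon reduction [Si]. We take the potential as the variable, so $V$ and $W$ need not be analytic.

**Lemma 8.** *The set $\mathcal C=\mathcal F(\mathcal S)$ is finite. There is $\vartheta\in(1,2)$ such that*
$$\mathrm{dist}(J(m),\mathcal C)\le C\|m-\Gamma m\|^\vartheta\qquad\text{for all }m\in\mathcal P.$$

*Proof.* For $u\in C(\mathbb T^d)$, let $\varrho_u$ be the probability density proportional to $e^{-V-u}$. The maps
$$\Psi(u)=u-W*\varrho_u,\qquad\mathcal G(u)=\mathcal F(\varrho_u)=-\int u\varrho_u-\log\int e^{-V-u}+\mathcal W(\varrho_u)$$
are real analytic on $C(\mathbb T^d)$. Differentiation gives $d\mathcal G(u)[v]=\mathrm{Cov}_{\varrho_u}(\Psi(u),v)$, so $\|d\mathcal G(u)\|\le\|\Psi(u)\|_\infty$.

Fix $m_*\in\mathcal S$ and put $u_*=W*m_*$, so that $\Psi(u_*)=0$. The operator $d\Psi(u_*)$ is the identity plus a compact operator. Choose a finite-rank operator $\Pi$ for which $d\Psi(u_*)+\Pi$ is invertible. Then $\Phi(u)=\Psi(u)+\Pi(u-u_*)$ is an analytic diffeomorphism near $u_*$.

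The function $f=\mathcal G\circ\Phi^{-1}$, restricted to the range of $\Pi$, is analytic in finitely many variables. Łojasiewicz's gradient inequality gives $|f(y)-f(0)|\le C|\nabla f(y)|^\vartheta$ near $0$, for some $\vartheta\in(1,2)$.

For $u$ near $u_*$, put $y=\Pi(u-u_*)$ and $\tilde u=\Phi^{-1}(y)$. Since $\Phi(u)-\Phi(\tilde u)=\Psi(u)$, we have $\|u-\tilde u\|_\infty\le C\|\Psi(u)\|_\infty$. Hence $\|d\mathcal G\|\le C\|\Psi(u)\|_\infty$ on the segment $[u,\tilde u]$. It follows that $|\mathcal G(u)-f(y)|\le C\|\Psi(u)\|_\infty^2$ and $|\nabla f(y)|\le C\|\Psi(u)\|_\infty$. Therefore
$$|\mathcal G(u)-\mathcal G(u_*)|\le C\|\Psi(u)\|_\infty^\vartheta.$$

Take $u=W*m$. Then $\Psi(u)=W*(m-\Gamma m)$, and (5) gives $\mathcal G(u)=J(m)+\mathcal W(\Gamma m-m)$. So $|J(m)-J(m_*)|\le C\|m-\Gamma m\|^\vartheta$ near $m_*$.

In particular $J$ is locally constant on the compact set $\mathcal S$, so $\mathcal C$ is finite. Cover $\mathcal S$ by finitely many of these neighbourhoods and take the smallest exponent. Outside their union, $\|m-\Gamma m\|$ is bounded below. ∎

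## 4. Time reversal and local equilibrium

Let $\rho_t=f_t\mathsf G$ be the law of the configuration $Z_t$ of (1). Define the pathwise free energy and its mean by
$$h_t=\frac1N\log f_t(Z_t),\qquad H(t)=\mathbb Eh_t=\frac1N\mathrm{Ent}(\rho_t|\lambda^{\otimes N})+\mathbb E\,\mathcal E(m_t^N).$$
The function $H$ is nonincreasing and bounded below by $\min\mathcal E$.

For admissible initial laws, $H(1)\le C$. To see this, draw $\tilde Z_0\sim\lambda^{\otimes N}$ independently. As in Lemma 6, add a cubic $\xi$ to the trajectory so that it starts at $\tilde Z_0$ and ends at $Z_1$. The new process solves the equation with $V=W=0$ and an additional force $b$, where $\mathbb E\int_0^1|b|^2\le CN$. Since $\lambda^{\otimes N}$ is invariant when $V=W=0$, Girsanov's theorem gives $\mathrm{Ent}(\rho_1|\lambda^{\otimes N})\le CN$.

The next lemma is a forward–backward martingale decomposition in the style of [LZ]. The first inequality in (a) is the integral fluctuation theorem [Se]. Part (b) is a pathwise relative of the current bounds in [DS].

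**Lemma 9.** *Let $s<t$ and $H(s)<\infty$.*

*(a) $\mathbb Ee^{-N(h_s-h_t)}\le1$ and $\mathbb E|h_s-h_t|\le H(s)-H(t)+2/N$.*

*(b) Let $v=(v_1,\dots,v_N)$ be continuous, with $v_j\in\mathbb R^d$ not depending on $p^j$. There is a random variable $\zeta\ge0$ with $\mathbb E\zeta\le9$ such that*
$$\sigma\sup_{s\le u\le t}\Big|\int_s^uv\cdot p\,dr\Big|\le3\int_s^t|v|^2dr+2N|h_s-h_t|+\zeta.$$

*(c) $\mathbb E\|m^N_t-m^N_s\|^2\le C(t-s)\big(H(s)-H(t)+1/N\big)$, with $C=C(d,\gamma)$.*

*Proof.* Let $\mathbb Q$ be the stationary path measure on $[s,t]$ with marginal $\mathsf G$. The true law is $\mathbb P=f_s(Z_s)\mathbb Q$. Put $\hat{\mathbb P}=f_t(Z_t)\mathbb Q$. For every path functional $\Xi\ge0$,
$$\mathbb E\big[\Xi\,e^{-N(h_s-h_t)}\big]\le\hat{\mathbb E}\,\Xi.\tag{14}$$
Taking $\Xi=1$ and using $x_-\le e^{-x}$ proves (a).

The measure $\mathbb Q$ is invariant under time reversal combined with $p\mapsto-p$. So under $\hat{\mathbb P}$, the process $(q_{t-r},-p_{t-r})$ solves (1) with some Brownian motion $\hat B_r$. Subtracting the two momentum equations gives
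$$B_t-B_{t-r}-\hat B_r=\sigma\int_{t-r}^tp\,du.$$
Define the forward and backward Itô integrals $I_u=\int_s^uv(Z)\cdot dB$ and $\hat I_r=\int_0^rv(Z_{t-u})\cdot d\hat B_u$. Then
$$I_t-I_{t-r}-\hat I_r=\sigma\int_{t-r}^tv\cdot p\,du.\tag{15}$$
For smooth $v$, this holds because the forward and backward Riemann sums differ in the limit by $\sum_j\langle v_j(Z),B^j\rangle=0$. The case of continuous $v$ follows by locally uniform approximation.

Both integrals have total bracket $\Lambda=\int_s^t|v|^2$. Put $\zeta_1=(\sup|I|-\Lambda)_+$ and $\hat\zeta=(\sup|\hat I|-\Lambda)_+$. The exponential martingale inequality gives $\mathbb P(\zeta_1>x)\le2e^{-2x}$, so $\mathbb Ee^{\zeta_1}\le3$. Likewise $\hat{\mathbb E}e^{\hat\zeta}\le3$.

By (14), $\zeta_2=(\hat\zeta-N|h_s-h_t|)_+$ has $\mathbb E\zeta_2\le3$. By (15), the left side of (b) is at most $\sup|I|+2\sup|\hat I|$. This proves (b) with $\zeta=\zeta_1+2\zeta_2$.

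For (c), take $v_j=\nabla\varphi(q^j)/N$ with $\varphi$ a real Fourier mode. Then $\int_s^tv\cdot p=m^N_t(\varphi)-m^N_s(\varphi)$ and $\Lambda\le\Lambda_0:=(t-s)\|\nabla\varphi\|_\infty^2/N$. Hence $\mathbb EI_t^2\le\Lambda_0$ and $\hat{\mathbb E}\exp(\hat I_{t-s}^2/4\Lambda_0)\le\sqrt2$. By (14) and Jensen's inequality,
$$\mathbb E\hat I_{t-s}^2\le4\Lambda_0\big(N(H(s)-H(t))+1\big).$$
Use (15) and sum over the modes. ∎

Let $\tau$ be given by Lemma 6 for the potentials $U_m$, $m\in\mathcal P$. Set $\delta_t=H(t)-H(t+\tau)$. For admissible initial laws, $\int_1^\infty\delta_t\,dt\le C$.

**Proposition 10.** *For admissible initial laws and $t\ge1$,*
$$\mathbb E\|m^N_t-\Gamma m^N_t\|+\mathbb E|h_t-J(m^N_t)|+\mathbb E\,\mathrm{dist}(h_t,\mathcal C)\le C\big(\sqrt{\delta_t}+N^{-1/3}\big).$$
*The average of the right side over $[1,1+2T]$ is at most $Cn^{-1/3}$.*

*Proof.* Put $\eta=N^{-1/3}$ and $\epsilon^2=\delta_t+\eta^2$. Partition $\mathcal P$ into Borel cells of diameter at most $\eta$. It suffices to discretize $C\eta^{-2/3}$ Fourier coefficients with mesh $c\eta$. So the logarithm of the number of cells is at most $C/\eta=CN\eta^2$.

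Mark a point in each cell, and let $\bar m$ be the mark of the cell containing $m^N_t$. By Lemma 9(c), $\mathbb E\|m^N_s-\bar m\|^2\le C\epsilon^2$ for $s\in[t,t+\tau]$.

Let $\bar\rho_s$ be the conditional law of $Z_s$ given $\bar m$, and put
$$k_s=N^{-1}\,\mathbb E\,\mathrm{Ent}(\bar\rho_s|\pi_{\bar m}^{\otimes N}).$$
Lemma 6(c), with $b^i=\nabla(U_{\bar m}-U_{m^N_s})(q^i)$, gives $k_{t+\tau}\le\frac12k_t+C\epsilon^2$.

The mutual information of $Z_s$ and $\bar m$ lies in $[0,CN\eta^2]$. Hence (6) gives
$$k_s=H(s)-\mathbb EJ(\bar m)+O(\epsilon^2),\qquad s\in[t,t+\tau].$$
Thus $k_t\le k_{t+\tau}+C\epsilon^2$. Combining the two inequalities yields $k_t\le C\epsilon^2$.

Under $\pi_{\bar m}^{\otimes N}$, the variable $\exp(cN\|m^N-\Gamma\bar m\|^2)$ has bounded mean, by Hoeffding's inequality for each mode and Jensen's inequality. The entropy inequality therefore gives $\mathbb E\|m^N_t-\Gamma\bar m\|^2\le C\epsilon^2$. Since $\Gamma$ is Lipschitz, this bounds the first term.

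For the second term, let $\alpha(\bar m)$ be the probability of the cell of $\bar m$. By (6),
$$\frac1N\log\frac{d\bar\rho_t}{d\pi_{\bar m}^{\otimes N}}(Z_t)=h_t-J(\bar m)+\frac1N\log\frac1{\alpha(\bar m)}+O(\eta^2).$$
The left side has $L^1$ norm at most $k_t+1/N$, because $x\log x\ge-1/e$. Also $\mathbb E\log(1/\alpha(\bar m))\le CN\eta^2$. Since $J$ is Lipschitz and $\epsilon\le C$, the second term is at most $C\epsilon$.

The third term is now bounded by Lemma 8. The last assertion follows from Cauchy–Schwarz. ∎

## 5. Proof of Theorem 1

Part (b) follows from Proposition 10. Define
$$M^i_t=\sigma T^{-1/2}\int_0^{tT}\nabla_p\phi_{U^i_s}(Z^i_s)\,dB^i_s.$$
These martingales are pairwise orthogonal.

**The remainder.** By (7), the boundary terms in (11) contribute at most $CT^{-1/4}$ to $\mathbb E\sup|X^i-M^i|$. It remains to bound $T^{-1/2}\sup_{t\le T}|Y_t|$, with $Y$ as in (13). The time interval $[0,1]$ contributes at most $CT^{-1/2}$ in expectation.

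For a deterministic $\kappa>0$, apply Lemma 9(b) with $v_j=\kappa T^{-1/2}a_j$ for $j\ne i$ and $v_i=0$. For $1\le s<t$, this gives
$$T^{-1/2}\sup_{s\le u\le t}|Y_u-Y_s|\le\frac C\kappa\Big(|h_s-h_t|+\frac{\zeta}N\Big)+\frac{C\kappa}T\int_s^t\langle p^i_r\rangle\,dr.\tag{16}$$

Put $\theta=n^{-1/18}$, $K=\lceil\theta^{-4}\rceil$ and $t_0=1$. For $1\le k\le K+1$, choose a deterministic time
$$t_k\in\big(1+(k-1)T/K,\ 1+kT/K\big)$$
at which $\sqrt{\delta_t}$ is at most its average over that interval. Let $c_k$ be a point of $\mathcal C$ nearest to $h_{t_k}$, and put $d_k=|h_{t_{k-1}}-h_{t_k}|$. Proposition 10 and Lemma 9(a) give
$$\mathbb E\sum_{k\ge1}|h_{t_k}-c_k|\le CKn^{-1/3}\le C\theta^2,\qquad\mathbb E\sum_{k\ge1}d_k\le C.$$

Call the block $[t_{k-1},t_k]$ *good* if $k\ge2$ and $c_k=c_{k-1}$, and *bad* otherwise. Since $\mathcal C$ is finite, its distinct points are uniformly separated. Therefore
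$$\mathbb E\sum_{\rm good}d_k\le C\theta^2,\qquad\mathbb E\,\#\{\text{bad blocks}\}\le1+C\,\mathbb E\sum_{k\ge2}|c_k-c_{k-1}|\le C.$$
Each block has length at most $2T/K$. By Cauchy–Schwarz and (7),
$$\mathbb E\,\frac1T\int_{\rm bad}\langle p_r^i\rangle\,dr\le CK^{-1/2}\le C\theta^2.$$

Almost surely, (16) holds on every block for both $\kappa=\theta$ and $\kappa=1/\theta$. The associated variables $\zeta/N$ have total expectation at most $CK/N\le C\theta^2$. Use $\kappa=\theta$ on good blocks and $\kappa=1/\theta$ on bad blocks. Summing,
$$T^{-1/2}\,\mathbb E\sup_{1\le t\le T}|Y_t-Y_1|\le C(\theta^{-1}\theta^2+\theta)+C(\theta+\theta^{-1}\theta^2)\le C\theta.$$
This proves the first bound in (a).

**The bracket.** We have $\langle M^i\rangle_t=2T^{-1}\int_0^{tT}g_{U^i_s}(Z^i_s)\,ds$ and $\|U^i-U_{m^N}\|_{C^1}\le C/N$. Cover $[1,T]$ by consecutive windows $[s,s+\ell]$ with $\ell=n^{1/3}$. On each window apply (12) with $U=U_{m^N_s}$. By Lemma 9(c), the window contributes at most
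$$C\sqrt\ell+C\ell^{3/2}\big(H(s)-H(s+\ell)+1/N\big)^{1/2}.$$
The decrements of $H$ sum to at most $C$. Sum over the windows using Cauchy–Schwarz, and divide by $T$. The result is at most
$$C\ell^{-1/2}+C\big(\ell^2/T+\ell/N\big)^{1/2}\le Cn^{-1/6}.$$
The interval $[0,1]$ contributes $C/T$. This completes (a).

**Proof of (c).** Take any sequence with $n\to\infty$. The paths $A$ are uniformly Lipschitz, so by (a) the brackets $\langle M^1\rangle$ are tight in the uniform topology. Hence $M^1$ is tight [JS, Theorem VI.4.13], and so is $X^1$. By exchangeability, the random measures $\Pi^N=\frac1N\sum_i\delta_{X^i}$ are tight.

Stop $M^i$ when the trace of its bracket reaches $1+2\max_{\mathcal P}\mathrm{tr}D$. By (a), this changes $M^i$ with vanishing probability. For a step function $\xi:[0,1]\to\mathbb R^d$, put
$$E^i=\exp\Big(\mathrm i\int_0^1\xi\cdot dM^i+\frac12\int_0^1\xi^\top d\langle M^i\rangle\,\xi\Big).$$
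These variables are uniformly bounded and have mean one. They are uncorrelated, by orthogonality. So $\frac1N\sum_iE^i\to1$ in $L^2$. Together with (a), this gives
$$\int e^{\mathrm i\int\xi\cdot dx}\,\Pi^N(dx)-\exp\Big(-\int_0^1\xi^\top dA\,\xi\Big)\longrightarrow0\quad\text{in probability}.$$

Using a countable determining family of $\xi$, every limit in law $(\Pi,A)$ satisfies $\Pi=\mathsf W[A]$ almost surely. The map $A\mapsto\mathsf W[A]$ is continuous on uniformly Lipschitz paths, so (c) follows. ∎

## 6. Proof of Theorem 2

Put $F(t)=\mathcal F(\mu_t)$. The argument for $H(1)\le C$ also shows that $F(1)<\infty$.

Suppose $F(s)<\infty$, and start (1) at time $s$ from $\mu_s^{\otimes N}$. Then $H(s)\to F(s)$. For $t>s$, superadditivity and lower semicontinuity of entropy, together with propagation of chaos, give $\liminf H(t)\ge F(t)$. Lemma 9(c) therefore yields
$$\|m_t-m_s\|^2\le C(t-s)\big(F(s)-F(t)\big).\tag{17}$$
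In particular $F$ decreases to a finite limit $F(\infty)$.

In this section put $\delta_t=F(t)-F(t+\tau)$ and $k_t=\mathrm{Ent}(\mu_t|\pi_{m_t})=F(t)-J(m_t)$. By (5), (17) and Lemma 6(c),
$$k_t-C\delta_t\le\mathrm{Ent}(\mu_{t+\tau}|\pi_{m_t})\le\tfrac12k_t+C\delta_t.$$
Thus $k_t\le C\delta_t$. Pinsker's inequality gives $\|m_t-\Gamma m_t\|^2\le C\delta_t$, and Lemma 8 then gives $\mathrm{dist}(F(t),\mathcal C)\le C\delta_t^{\vartheta/2}$.

Since $\delta_t\to0$, we have $F(\infty)\in\mathcal C$. Put $e(t)=F(t)-F(\infty)$ and $r=2/\vartheta\in(1,2)$. For large $t$,
$$e(t)^r\le C\big(e(t)-e(t+\tau)\big).$$
As long as $e>0$, the quantity $e^{1-r}$ therefore increases by at least a fixed amount in each step of length $\tau$. Hence $e(t)\le Ct^{-1-\alpha}$, where $1+\alpha=1/(r-1)>1$.

The curve $m_t$ is $C^1$ in $H^{-2d}$. Applying (17) and Cauchy–Schwarz to partitions of $[t,2t]$ gives
$$\int_t^{2t}\|\dot m_s\|\,ds\le C\sqrt{t\,e(t)}\le Ct^{-\alpha/2}.$$
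Summing dyadically, the curve has finite length and $\|m_t-m_\infty\|\le Ct^{-\alpha/2}$ for some $m_\infty$. This limit lies in $\mathcal S$, and $J(m_\infty)=F(\infty)$. The entropy bound now follows from (5) with $m'=m_\infty$.

Finally apply (11) with $U_t=U_{m_t}$. The expected total variation of its last term on $[0,\infty)$ is at most $C\int_0^\infty\|\dot m_s\|ds<\infty$. This term and the boundary terms therefore vanish after rescaling. By (12) with $s=0$, $\ell=T$ and $U=U_{m_\infty}$, the rescaled bracket converges in $L^1$ to $2tD(m_\infty)$. The martingale central limit theorem concludes. ∎

## 7. Proof of Theorem 3

We work in equilibrium, where $\mathbb P=\hat{\mathbb P}$.

**Off-diagonal blocks.** With constant $v$, (15) gives $\sigma^2\mathbb E(\int_0^tv\cdot p)^2\le4t|v|^2$. Hence $0\le D^N\le I/\gamma$. By exchangeability, all off-diagonal blocks are equal and symmetric. Testing with $(e,\dots,e)$ and $(e,-e,0,\dots,0)$ shows that both
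$$D^N_{11}+(N-1)D^N_{12}\qquad\text{and}\qquad D^N_{11}-D^N_{12}$$
lie between $0$ and $I/\gamma$. Their difference is $ND^N_{12}$, so $|D^N_{12}|\le1/(\gamma N)$.

**Diagonal blocks.** Fix a unit vector $e$, and put $S=\int_0^te\cdot p^1ds$. By (11), $S=M+Y+O_{L^2}(1)$, where $M$ is an integral against $B^1$ and $Y$ has the form (13).

By (15), $\sigma Y=I_t-\hat I_t$. These two integrals involve only $B^j$ and $\hat B^j$ with $j\ne1$, and their second moments are at most $Ct/N$. In particular $\mathbb EY^2\le Ct/N$. Since $\mathbb E[MI_t]=0$,
$$|\mathbb E[SI_t]|\le C(t/N+\sqrt t).$$

Apply (11) to the reversed process as well. It gives $-S=\hat M+\hat Y+O_{L^2}(1)$, where $\hat M$ is an integral against $\hat B^1$ and $\mathbb E\hat Y^2\le Ct/N$. Since $\mathbb E[\hat M\hat I_t]=0$, the same bound holds for $\mathbb E[S\hat I_t]$, and hence for $\mathbb E[SY]$. Thus, for $t\ge1$,
$$\mathbb ES^2=\mathbb EM^2+O(t/N+\sqrt t).$$

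Given the other particles, $Z^1$ has law $\pi_{U^1}$. So $\mathbb EM^2=2t\,\mathbb E[e^\top D_{U^1}e]$. Divide by $2t$, let $t\to\infty$, and use $|D_{U^1}-D(m^N)|\le C/N$. This proves the first bound of the theorem.

By Sanov's theorem and Varadhan's lemma, $m^N$ lies outside any fixed neighbourhood of $\mathcal M$ with exponentially small probability. This gives the statement on limit points.

**Nondegenerate minimizer.** We use a conditional centring argument, as in [Ch]. For $|\varphi|\le1$, put $\xi_j=\varphi(q^j)-\pi_{U^j}(\varphi)$. This variable is centred given the other positions. For $k\ne j$, changing $q^j$ changes $\xi_k$ by $O(1/N)$, so $\mathbb E\xi_j\xi_k=O(1/N)$.

Let $y=m^N-\Gamma m^N$. Then $y(\varphi)=\frac1N\sum_j\xi_j+O(1/N)$. Summing over modes gives $\|\mathbb Ey\|+\mathbb E\|y\|^2\le C/N$.

With $x=m^N-m_{\min}$, we have $y=(\mathrm{id}-d\Gamma(m_{\min}))x+O(\|x\|^2)$. So $\|x\|\le C\|y\|$ outside an event of exponentially small probability. This gives $\mathbb E\|x\|^2\le C/N$, and then $\|\mathbb Ex\|\le C/N$. Expanding $D$ at $m_{\min}$ finishes the proof. ∎

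## 8. Proof of Theorem 4

By Theorem 1(b), $\operatorname{supp}\Theta\subset\mathcal S$.

### Part (a)

The use of a low path is modelled on spectral-gap bounds for annealing [HKS]. Fix $m_*\in\mathcal S$ and $a$ with $\Delta(m_*)<a<\liminf N^{-1}\log T_N$, and put $F_*=\mathcal F(m_*)$. We find a neighbourhood $\mathcal O$ of $m_*$ with $\Theta(\mathcal O)=0$.

*Step 1: a smooth path.* There are $\epsilon>0$ and a path $(\nu_s)$ of smooth positive densities, continuous in $C^2$, such that
$$\nu_0=m_*,\qquad\mathcal F(\nu_s)\le F_*+a-4\epsilon,\qquad\mathcal F(\nu_1)\le F_*-4\epsilon.$$
To construct it, convolve a nearly optimal path with a heat kernel at a small time, and prepend the heat flow from $m_*$. Convolution does not increase the entropy and changes $\mathcal E$ uniformly little.

*Step 2: comparison with independent particles.* Let $\mathbb P_s$ be the stationary law of $N$ independent particles in the potential $-\log\nu_s$. Let $\tau'$ be given by Lemma 6(b) for these potentials. Put $\ell=\tau'/k$, where the integer $k$ is fixed below. On a time interval of length $\ell$, Girsanov's formula reads
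$$\log\frac{d\mathbb P_s}{d\mathbb Q}=\sum_i\log\nu_s(q^i_0)+N\mathcal E(m^N_0)+G_\ell+\tfrac12\langle G\rangle_\ell,$$
where $G$ is a $\mathbb P_s$-martingale with $\langle G\rangle_\ell\le CN\ell$.

Fix $k$ so large that $C\ell\le\epsilon$. By the bounded differences and exponential martingale inequalities, the right side exceeds $N(\mathcal F(\nu_s)+\epsilon)$ with $\mathbb P_s$-probability at most $Ce^{-cN}$. Here $c\in(0,\epsilon]$ is independent of $s$, and it stays fixed for the rest of part (a). Thus, for path functionals $0\le\Xi\le1$ on this interval,
$$\mathbb E_s\Xi\le Ce^{-cN}+e^{N(\mathcal F(\nu_s)+\epsilon)}\int\Xi\,d\mathbb Q.\tag{18}$$

*Step 3: a variance bound.* Call $t\ge1$ *quiet* if $H(t)-H(t+\tau')\le e^{-aN}$. The other times have total measure at most $Ce^{aN}=o(T_N)$. Fix a quiet time $t$, and set
$$u_r=\min\big(1,\ e^{-N(F_*-\epsilon)/2}\sqrt{f_r}\big).$$
Squared Hellinger distance is at most relative entropy. So for $t\le r\le t+\tau'-\ell$,
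$$\int\Big(\sqrt{f_r(Z_0)}-\sqrt{f_{r+\ell}(Z_\ell)}\Big)^2d\mathbb Q\le N\big(H(r)-H(r+\ell)\big)\le Ne^{-aN}.$$
By (18),
$$\mathbb E_s\big(u_r(Z_0)-u_{r+\ell}(Z_\ell)\big)^2\le Ce^{-cN}+Ne^{-2\epsilon N}\le Ce^{-cN}.$$
Adding $k$ such increments, using stationarity of $\mathbb P_s$, gives $\mathbb E_s(u_t(Z_0)-u_{t+\tau'}(Z_{\tau'}))^2\le Ce^{-cN}$. By Lemma 6(b), these two random variables have correlation at most $\frac12$. Hence
$$\mathrm{Var}_s(u_t)\le Ce^{-cN}\qquad\text{for all }s\in[0,1].\tag{19}$$

*Step 4: moving along the path.* By (18) and $\int f_t\,d\mathsf G=1$, we have $\mathbb E_1u_t^2\le Ce^{-cN}$.

Choose a finite partition $(s_j)$ of $[0,1]$, independent of $N$, with $\nu_{s_{j+1}}\le e^{c/2}\nu_{s_j}$. By Jensen's inequality and (19),
$$|\mathbb E_{s_{j+1}}u_t-\mathbb E_{s_j}u_t|^2\le e^{cN/2}\,\mathrm{Var}_{s_j}(u_t)\le Ce^{-cN/2}.$$
Consequently $\pi_{m_*}^{\otimes N}(u_t=1)\le\mathbb E_0u_t\le Ce^{-cN/4}$.

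*Step 5: conclusion.* Let $\mathcal O$ be an open neighbourhood of $m_*$ on which $|J-F_*|\le c/20$ and $|\mathcal W(\cdot-m_*)|\le c/10$. Consider the set of configurations
$$E=\{m^N\in\mathcal O,\ |N^{-1}\log f_t-F_*|\le c/10\}.$$
On $E$ we have $u_t=1$, and (6) gives $d\rho_t/d\pi_{m_*}^{\otimes N}\le e^{cN/5}$. So $\rho_t(E)\le Ce^{-cN/20}$. At every quiet time,
$$\mathbb P(m^N_t\in\mathcal O)\le Ce^{-cN/20}+\mathbb P\big(|h_t-J(m^N_t)|>c/20\big).$$
Average over $t$ and apply Proposition 10. This gives $\Theta(\mathcal O)=0$.

### Part (b)

Put $F_\infty=\mathcal F(m_\infty)$. We first show that $h_{t_0}\to\mathcal F(\mu_{t_0})$ in probability for each fixed $t_0\ge1$. Girsanov's theorem and propagation of chaos give
$$\mathrm{Ent}(\rho_{t_0}|\mu_{t_0}^{\otimes N})\le CN\int_0^{t_0}\mathbb E\|m^N_s-m_s\|^2ds\le C(t_0).$$
So $N^{-1}\log(d\rho_{t_0}/d\mu_{t_0}^{\otimes N})\to0$ in $L^1(\rho_{t_0})$. By the law of large numbers, $N^{-1}\log(d\mu_{t_0}^{\otimes N}/d\mathsf G)\to\mathcal F(\mu_{t_0})$ in probability under $\mu_{t_0}^{\otimes N}$. Bounded relative entropy transfers this convergence to $\rho_{t_0}$, which proves the claim.

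Given $\epsilon>0$, choose $t_0$ with $\mathcal F(\mu_{t_0})<F_\infty+\epsilon$. For $t\ge t_0$, Lemma 9(a) gives $\mathbb P(h_t>h_{t_0}+\epsilon)\le e^{-\epsilon N}$. Proposition 10 then gives $\Theta(J>F_\infty+3\epsilon)=0$. This proves the first assertion.

For the second, choose $a$ with $\limsup N^{-1}\log T_N<a<\Delta(m_\infty)$. Choose $\eta>0$ with $a+C\eta^2<\Delta(m_\infty)$, where $C$ is the constant in (4).

Inside the compact set $\{\mathcal F\le F_\infty+a\}$, let $\mathcal K$ be the set of points reachable from $m_\infty$ by finite chains with steps shorter than $\eta$. It is closed. By (4), each of its points is joined to $m_\infty$ by a path on which $\mathcal F\le F_\infty+a+C\eta^2$. Hence $\mathcal F\ge F_\infty$ on $\mathcal K$. Concatenating paths shows that points of $\mathcal K$ at level $F_\infty$ have depth $\Delta(m_\infty)$.

By construction, $\mathcal F>F_\infty+a$ wherever $0<\mathrm{dist}(\cdot,\mathcal K)<\eta$. For the closed shell $\Sigma=\{\eta/4\le\mathrm{dist}(\cdot,\mathcal K)\le\eta/2\}$, Sanov's theorem and Varadhan's lemma give
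$$\mathsf G(m^N\in\Sigma)\le e^{-N(F_\infty+a-o(1))}.$$
Crossing $\Sigma$ requires $\int 1_\Sigma(m_t^N)\|\dot m^N_t\|\,dt\ge\eta/4$. We have $\|\dot m^N\|\le\frac CN\sum_j|p^j|$, and positions and momenta are independent under $\mathsf G$. So a crossing within time $T_N$ has $\mathbb Q$-measure at most $CT_N\mathsf G(m^N\in\Sigma)$. For small $\epsilon$, it follows that
$$\mathbb P\big(\text{crossing during }[t_0,T_N],\ h_{t_0}\le F_\infty+\epsilon\big)\le CT_Ne^{-N(a-\epsilon-o(1))}\to0.$$

Take $t_0$ so large that also $\|m_{t_0}-m_\infty\|<\eta/4$. Then $\operatorname{supp}\Theta$ lies within distance $\eta/2$ of $\mathcal K$. By the first assertion, it lies in $\mathcal K\cap\{\mathcal F=F_\infty\}$. ∎

## 9. Non-commutation at a stable state

First, $\mathrm{tr}D_U<d/\gamma$ whenever $U$ is nonconstant. Testing (3) against $\phi_U$ gives $\mathrm{tr}D_U=\pi_U(p\cdot\phi_U)=\pi_U(\mathrm{div}_p\phi_U)$. Therefore
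$$d/\gamma-\mathrm{tr}D_U=\gamma\,\|\nabla_p\phi_U-I/\gamma\|_{L^2(\pi_U)}^2.$$
If this vanishes, then $\phi_U-p/\gamma$ depends only on $q$, and (3) at $p=0$ forces $\nabla U=0$.

Now take $d=1$, $V=0$ and
$$W(q)=-b(\cos2\pi q+\cos4\pi q).$$
Such resonant modes produce a discontinuous phase transition [CGPS]. We verify what we need directly. Let $x(m)\in\mathbb R^4$ be the mean of $(\cos2\pi q,\sin2\pi q,\cos4\pi q,\sin4\pi q)$ under $m$. Then $\mathcal F(m)=\int m\log m-\frac b2|x(m)|^2$.

For $b=2$ and $m=1+\epsilon(\cos2\pi q+\cos4\pi q)$, we find $\mathcal F(m)=-\epsilon^3/8+O(\epsilon^4)$. So for $b$ in some interval $(b_0,2)$, the uniform state $\mathbf 1$ is not a global minimizer.

Fix such a $b$. The entropy inequality gives $\int m\log m\ge|x|^2-C|x|^3$, and stationary states satisfy $x=\frac b2x+O(|x|^2)$. For small $r$, it follows that $\mathcal F\ge c|x|^2$ on $\{|x|\le r\}$ and that $\mathbf 1$ is the only stationary state there. Hence
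$$0<\Delta(\mathbf 1)<\infty,\qquad D_1:=\max_{\mathcal S\setminus\{\mathbf 1\}}D<\frac1\gamma=D(\mathbf 1).$$

If $\mathrm{Ent}(\mu_0|\lambda)$ is small, then $|x(m_0)|<r$ and $\mathcal F(\mu_0)<cr^2$. By (17) the solution stays in $\{|x|<r\}$, so $m_\infty=\mathbf 1$. For all such $\mu_0$ and **every** $\gamma>0$, we obtain the following.

* **The iterated limits differ.** Taking $N\to\infty$ first gives diffusivity $1/\gamma$, while $\limsup D^N_{11}\le D_1<1/\gamma$.
* **The order $1/N$ is optimal.** The total momentum is an Ornstein–Uhlenbeck process, so $D^N_{11}+(N-1)D^N_{12}=1/\gamma$. Thus $\liminf ND^N_{12}\ge1/\gamma-D_1>0$.
* **Above the threshold, diffusion is slower.** If $\liminf N^{-1}\log T_N>\Delta(\mathbf 1)$, Theorem 4(a) shows that every limit of $A$ satisfies $\dot A\le D_1$.
* **Below the threshold, diffusion is free.** For all but countably many $b\in(b_0,2)$, if $T_N\to\infty$ and $\limsup N^{-1}\log T_N<\Delta(\mathbf 1)$, the joint limit has diffusivity $1/\gamma$.

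For the last point, by Theorem 4(b) it suffices to exclude a local minimizer $m\ne\mathbf 1$ with $\mathcal F(m)=0$. Such an $m$ would make $b$ a local minimum value of the function $2\int m\log m/|x(m)|^2$, which does not depend on $b$. A function on a separable metric space has only countably many local minimum values.
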